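# Escaping singular values and spiders' webs in the Eremenko–Lyubich class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rempe proved that the fast escaping set of $\cosh$ is a spider's web. We determine all cosine maps with this property: the (fast) escaping set is a spider's web if and only if it contains a critical value. In that case it is path-connected and its loops can be chosen to be Jordan curves. This follows from general necessary conditions and sufficient conditions for functions of finite order, which answer the three questions in Rempe's paper.

## 1. Introduction

Let $f$ be a transcendental entire function with maximum modulus $M(r)$ and Julia set $J(f)$. Its escaping and fast escaping sets are
$$I(f)=\{z: f^n(z)\to\infty\},\qquad A(f)=\{z:\exists\, l\ \forall n\ \ |f^{n+l}(z)|\ge M^n(r)\},$$
where $r$ is any sufficiently large number. **Throughout, $E$ denotes either $I(f)$ or $A(f)$.**

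Let $S(f)$ be the closure of the set of finite critical and asymptotic values. We write $f\in\mathcal B$ if $S(f)$ is bounded and $f\in\mathcal S$ if it is finite. We say that $f$ has *bounded criticality* if it has no finite asymptotic value and its local degrees are uniformly bounded.

A connected set is a *spider's web* [RS2] if it contains the boundaries of an increasing sequence of bounded simply connected domains exhausting $\mathbb C$. It is a *Jordan spider's web* if these can be chosen to be Jordan domains.

### Previous results

Sixsmith [S, Theorem 1.4] proved that $I(f)$ is not a spider's web if $f\in\mathcal B$ has a finite logarithmic asymptotic value. He conjectured the same for all $f\in\mathcal B$.

Rempe [R], building on [P] and [ES], disproved this by showing that $A(\cosh)$ is a spider's web. The strongest positive result in $\mathcal B$ known to me is [R, Theorem 4.2]. It states that $A(f)$ is a spider's web if:

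- $f\in\mathcal S$ has finite order and bounded criticality;
- all critical values lie in $A(f)$;
- $f$ is strongly postcritically separated;
- no two dynamic rays land together.

Rempe asked three questions.

1. Are $I(\cosh)$ and $A(\cosh)$ path-connected? Bergweiler and Rempe [BR, §7.4] also ask whether $I(\cosh)$ is a Jordan spider's web.
2. Can the hypothesis on rays be omitted?
3. Suppose $f\in\mathcal S$ has finite order, no finite asymptotic value, and all critical values in $E$. When is $E$ a spider's web?

### New results

**Theorem A.** *Let $f(z)=ae^z+be^{-z}$ with $ab\ne0$. The following are equivalent:*

1. *$E$ is a spider's web;*
2. *$E$ is a Jordan spider's web;*
3. *$E$ is path-connected;*
4. *$E$ contains at least one critical value of $f$.*

Cosine maps have finite order, bounded criticality and exactly two singular values. So Theorem A follows at once from Theorems B and C(b).

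**Theorem B.** *If $f\in\mathcal B$ has finite order and $E\cap S(f)=\emptyset$, then $E$ is neither a spider's web nor path-connected.*

For $f\in\mathcal S$, fix any $\varepsilon>0$ such that distinct singular values are at least $2\varepsilon$ apart. Write $\exp^N$ for the $N$-th iterate of $\exp$, and consider the following condition.

> $(\ast)$ There is $N$ such that $\sup_V|z|\le\exp^N(\inf_V|z|)$ for every $v\in S(f)$ and every component $V$ of $f^{-1}(D(v,\varepsilon))$.

**Theorem C.** *Let $f\in\mathcal S$ have finite order, and suppose that at most one singular value lies outside $E$.*

*(a) $E$ is a spider's web if and only if $(\ast)$ holds.*

*(b) If $f$ has bounded criticality, then $E$ is a path-connected Jordan spider's web.*

Part (b) answers Questions 1 and 2 affirmatively. It removes both the separation hypothesis and the ray hypothesis from Rempe's theorem, allows one critical value to behave arbitrarily, and strengthens the conclusion. By Theorem A, "at most one" cannot be replaced by "at most two".

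Part (a) answers Question 3. Condition $(\ast)$ is not automatic there:

**Proposition D.** *There is $f\in\mathcal S$ of finite order, with no finite asymptotic value and with $S(f)\subset A(f)$, such that $I(f)$ is not a spider's web.*

**Sources of ideas.** Lemmas 2.1 and 2.2 are versions of the bounded-slope and head-start arguments of [RRRS]. Separating the plane by points that either escape fast or fall into a prescribed set is an idea from [ER, ES]. Cutting along preimages of a ray at a critical value is standard; see for example [P, QW]. Section 6 adapts Sixsmith's argument in [S]. Section 7 uses the MacLane–Vinberg construction with high multiplicities, as in [BFR].

## 2. Preliminaries

In Sections 2–6, $f\in\mathcal B$ has finite order. After conjugating by a dilation, we assume $S(f)\cup\{f(0)\}\subset\mathbb D$.

### Logarithmic coordinates

We use the standard set-up of [EL]. The components of $\{|f|>1\}$ are the *tracts*. The components of their preimages under $\exp$ are the *logarithmic tracts*, and $\exp$ is injective on each of them.

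There is a map $F$ with $\exp\circ F=f\circ\exp$ that maps each logarithmic tract $T$ conformally onto the right half-plane. In particular, for $c\ge1$, each tract contains exactly one component of $\{|f|>c\}$, and this component is simply connected. The inverse branches satisfy
$$|(F_T^{-1})'(w)|\le 4\pi/\operatorname{Re}w. \tag{2.1}$$
Thus they are $\frac12$-Lipschitz on $\{\operatorname{Re}w\ge8\pi\}$. Finite order gives $\rho\ge1$ with
$$\log\operatorname{Re}F(\zeta)\le\rho\max(\operatorname{Re}\zeta,1). \tag{2.2}$$

Call a set $Z\subset\{\operatorname{Re}w\ge1\}$ *$C$-flat* if $|w-w'|\le C\max(\operatorname{Re}w,\operatorname{Re}w')$ for all $w,w'\in Z$. For such $w,w'$, integrating (2.1) along a horizontal and a vertical segment gives
$$|F_T^{-1}(w)-F_T^{-1}(w')|\le4\pi\Big(\Big|\log\frac{\operatorname{Re}w}{\operatorname{Re}w'}\Big|+C\Big). \tag{2.3}$$

**Lemma 2.1.** *Let $\tau$ be a curve to infinity along which $f\to\infty$. There are $\xi\ge8\pi$ and $C$ such that every connected set $Z\subset\{\operatorname{Re}w\ge\xi\}$ that lies in a logarithmic tract, or avoids $\exp^{-1}(\tau)$, is $C$-flat.*

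*Proof.* Let $\eta$ be a curve to infinity in a sector $|\operatorname{Im}w|\le B\operatorname{Re}w$, starting at real part less than $\xi$. Suppose $w,w'\in Z$ satisfy
$$\operatorname{Im}w-\operatorname{Im}w'>B(\operatorname{Re}w+\operatorname{Re}w')+4\pi.$$
Then at least two of the translates $\eta+2\pi ik$ separate $w$ from $w'$ in $\{\operatorname{Re}\ge\xi\}$. So $Z$ is $(2B+4\pi+1)$-flat if it meets at most one translate.

First take $\eta(t)=F_T^{-1}(t)$. For $t\ge1$, (2.1) and (2.2) give
$$|\eta(t)-\eta(1)|\le4\pi\log t\le4\pi\rho\max(\operatorname{Re}\eta(t),1). \tag{2.4}$$
So a terminal part of $\eta$ lies in a sector. A logarithmic tract meets at most one translate of $\eta$, which proves the first case.

By that case, a lift of a terminal part of $\tau$ is flat and hence lies in a sector. Taking it as $\eta$, and enlarging $\xi$ and $C$, proves the second case. ∎

### Rates of escape

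Put $e_k=\exp^k(1)$ and $\mu_c(r)=\exp(r^c)$ for $c>0$. For large $s$ we have $\mu_c(s^{1/(2c)})\le(e^s)^{1/(2c)}$ and $\mu_c(s^{2/c})\ge(e^s)^{2/c}$. Iterating gives two facts.

- For each $r$ there is $l$ such that $\mu_c^k(r)\le e_{k+l}$ for all $k$.
- For each $l$ and all sufficiently large $r$, we have $\mu_c^k(r)\ge e_{k+l}$ for all $k$.

By (2.2) and (2.4), $\mu_{1/13}(r)\le M(r)\le\mu_\rho(r)$ for large $r$. So both facts also hold for $M$.

Call a sequence $(c_k)$ *admissible* if

- $c_k\to\infty$, in the case $E=I(f)$;
- $c_k\ge e_{k-l}$ for some $l$ and all large $k$, in the case $E=A(f)$.

Then $z\in E$ if and only if $(|f^k(z)|)$ is admissible. Admissibility is preserved by index shifts, positive powers and positive constant factors.

### Tails

A *tail* is a curve $\tau\colon[0,\infty)\to\mathbb C$ such that each $f^n\circ\tau$, $n\ge0$, is injective and tends to infinity, and $f^n\to\infty$ uniformly on $\tau$. We use the following theorem [RRRS, Theorem 1.2 and its proof in §§4–5]:

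> For every $z\in I(f)$, some iterate $f^n(z)$ is the starting point of a tail.

**Lemma 2.2.** *There are $K>1$ and $R>\max(M(1),1)$ with the following property. Put*
$$Y=\{z:|f^n(z)|\ge R\text{ for all }n\ge0\}.$$
*Then every tail starting at a point $y\in Y$ lies in $\{|w|\ge|y|^{1/K}\}$.*

*Proof.* Take $\xi,C$ from Lemma 2.1. Choose $K\ge1+4\pi(\rho+\log K+C)$ and $R>\max(M(1),e^{K\xi})$.

Let $\zeta,\omega$ lie in one logarithmic tract, with $F(\zeta),F(\omega)$ in a $C$-flat set. Then
$$\operatorname{Re}F(\zeta)\le K\operatorname{Re}F(\omega)\ \Longrightarrow\ \operatorname{Re}\zeta\le K\max(\operatorname{Re}\omega,1). \tag{2.5}$$
Indeed, (2.3) gives $|\zeta-\omega|\le4\pi(\log K+\log\operatorname{Re}F(\omega)+C)$, and (2.2) applies.

Call a tail *deep* if $\log|f^n|\ge\xi$ on it for all $n\ge0$. Let $\tilde\tau$ be a lift under $\exp$ of a deep tail, starting at $\zeta$. Each $F^n(\tilde\tau)$ lies in a logarithmic tract and is $C$-flat. For $\omega\in\tilde\tau\setminus\{\zeta\}$ we have $|F^n(\omega)-F^n(\zeta)|\ge2^n|\omega-\zeta|$. By (2.3), for some $n$ either
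$$\operatorname{Re}F^n(\omega)>K\operatorname{Re}F^n(\zeta)\quad\text{or}\quad\operatorname{Re}F^n(\zeta)>K\operatorname{Re}F^n(\omega).$$
By (2.5), each inequality persists for larger $n$. The two alternatives therefore partition the connected set $\tilde\tau\setminus\{\zeta\}$ into disjoint relatively open sets. The first holds far out on $\tilde\tau$, so the second never holds. This proves the estimate for deep tails.

Now let $\tau$ start at $y\in Y$, and suppose $f(\tau)$ is deep. The estimate for $f(\tau)$ and (2.5) give $\log|w|\ge K^{-1}\log|y|>\xi$ on $\tau$, so $\tau$ is deep. Since $f^n(\tau)$ is always deep for large $n$, backward induction finishes the proof. ∎

Consequently, if a tail $\tau$ starts in $E$, then $(\min_\tau|f^k|)_k$ is admissible and $\tau\subset E$.

Suppose that $E\cap S(f)=\emptyset$, or that $f$ has no finite asymptotic value. Then a tail in $E$ can be lifted under $f$ from any preimage of its starting point, and the lift is a tail. In these two cases, therefore, **every point of $E$ is the starting point of a tail in $E$.**

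**Lemma 2.3.** *Every bounded domain $G$ with $\partial G\subset I(f)$ meets $J(f)$.*

*Proof.* We have $I(f)\subset J(f)$ by [EL]. If the lemma failed, $G$ would be a Fatou component with boundary in $I(f)$. Such a component lies in $I(f)$ by [RS1, Theorem 1.2], a contradiction. ∎

Recall also that periodic points are dense in $J(f)$ and that $J(f)=\partial A(f)$; see [BR].

## 3. Proof of Theorem B

Assume $E\cap S(f)=\emptyset$. The compact set $S_n=\bigcup_{j<n}f^j(S(f))$ is disjoint from $E$, and $f^n$ is a covering map over its complement.

**Proposition 3.1.** *If there is a bounded domain $G$ with $\partial G\subset E$, then $E$ is disconnected.*

This shows that $E$ is not a spider's web. Suppose $E$ were path-connected. Join two distinct points of $E$ with the same image by a path in $E$. Its image is a closed curve $\sigma\subset E$ that is not null-homotopic in $\mathbb C\setminus S(f)$. Then $\mathbb C\setminus\sigma$ has a bounded component, since otherwise $\sigma$ would have a simply connected neighbourhood avoiding $S(f)$. This contradicts the proposition. So Theorem B follows from Proposition 3.1.

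*Proof of Proposition 3.1.* A *strand* is a compact subarc, possibly a point, of a tail in $E$. It is *crossing* if it meets both $G$ and $\mathbb C\setminus\overline G$. Crossing strands exist by Lemma 2.3.

**Step 1.** *There are a crossing strand $\alpha$, an open set $W\supset\alpha$ and $m_0$ such that every crossing strand in $W$ meets $f^{-m_0}(Y)$.*

Otherwise we could inductively choose bounded open sets $W_m$, each containing a crossing strand, with $\overline{W_{m+1}}\subset W_m\setminus f^{-m}(Y)$. The nested nonempty compact sets $\overline{W_m}\cap\partial G$ would have a common point. Its orbit would never enter $Y$, contradicting $\partial G\subset I(f)$.

Put $a_k=\min_\alpha|f^k|$ and $b_k=\max_\alpha|f^k|$. Then $(a_k)$ is admissible, and $b_k\le e_{k+l}$ for some fixed $l$.

**Step 2.** *For large $k$, every strand in $\{a_k\le|z|\le b_k\}$ that meets both boundary circles meets $Y$.*

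Suppose that $\beta$ is such a strand and avoids $Y$. Take $\xi,C$ from Lemma 2.1 for a tail contained in $Y$, and put $C'=4\pi(2C+\pi)$. Fix $n\ge m_0$ such that $\log a_j\ge\xi+C'$ for all $j\ge n$, and let $k>n$.

Let $\alpha_n$ be a lift of $f^n(\alpha)$ under $\exp$. For $j\ge n$, let $\alpha_j=F^{j-n}(\alpha_n)$, and let $T_j$ be the logarithmic tract containing it.

Choose a lift $\beta_k$ of $\beta$ that has a leftmost point within distance $\pi$ of a leftmost point of $\alpha_k$. Both arcs are $C$-flat and have the same projection to the real axis. So points of $\alpha_k$ and $\beta_k$ with the same real part $x$ are at most $(2C+\pi)x$ apart.

Define $\beta_j=F_{T_j}^{-1}(\beta_{j+1})$ for $j=k-1,\dots,n$. By (2.1), the Hausdorff distance between $\alpha_{k-1}$ and $\beta_{k-1}$ is at most $C'$. Inductively, that between $\alpha_j$ and $\beta_j$ is at most $2^{j+1-k}C'$.

The map $f^n$ is injective on $\alpha$ and has no critical point there. Hence it is conformal on a neighbourhood $W'\subset W$ of $\alpha$. For large $k$, independently of $\beta$, the arc
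$$\alpha'=(f^n|_{W'})^{-1}(\exp\beta_n)$$
is defined and so close to $\alpha$ that it meets $G$ and $\mathbb C\setminus\overline G$. It is a lift of $\beta$ under $f^k$. It is therefore a strand, and it avoids $f^{-k}(Y)\supset f^{-m_0}(Y)$. This contradicts Step 1.

**Step 3.** *For large $k$, every tail in $E$ that starts in $\{|z|>b_k\}$ lies in $\{|w|\ge a_k^{1/K}\}$.*

If the tail reaches $\{|w|=a_k\}$, then by Step 2 it meets $Y$ no later than the first time it does so. Apply Lemma 2.2 to the rest of the tail.

**Step 4.** For a tail $\tau$, let $\operatorname{end}(\tau)$ be the component of $\{|f^2|>R\}$ containing a terminal part of $\tau$. *Every $z\in E$ has a neighbourhood such that all tails in $E$ starting there have the same end.*

For large $j$, let $k(j)$ be the largest $k$ with $e_{k+l}<|f^j(z)|$. Put $c_j=\frac12a_{k(j)}^{1/K}$. This sequence is admissible, because $k(j)\to\infty$, and $k(j)-j$ is bounded below if $E=A(f)$. Fix $n\ge2$ such that, for all $j>n$, we have $c_j\ge R$ and Step 3 applies to $k(j)$.

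As $m\to\infty$, the closed sets
$$\{w:|f^{j-n}(w)|\ge c_j\text{ for }n<j\le m\}$$
decrease to a subset of $E$. So we can fix $m>n$ for which this set avoids the compact set $S_n$.

For $n\le i<m$, let $U_i$ be the component of $\{w:|f^{j-i}(w)|>c_j\text{ for }i<j\le m\}$ that contains $f^i(z)$. Each $U_i$ avoids $\overline{\mathbb D}\supset S(f)$, and $U_{m-1}$ is simply connected. For $i<m-1$, $U_i$ is a component of $\{|f|>c_{i+1}\}\cap f^{-1}(U_{i+1})$. Components of an intersection of two simply connected plane domains are simply connected. By backward induction, each such $U_i$ is simply connected and $f$ is injective on it.

Let $U$ be the component of $\{w:|f^j(w)|>c_j\text{ for }n<j\le m\}$ containing $z$. It is a component of $f^{-n}(U_n)$, and $U_n\cap S_n=\emptyset$. Hence $f^{m-1}\colon U\to U_{m-1}$ is injective.

If $z'\in E$ is close to $z$, then $z'\in U$ and $|f^j(z')|>b_{k(j)}$ for $n<j\le m$. By Step 3, every tail starting at $z'$ lies in $U$.

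Now let $H=\{w\in U_{m-1}:|f(w)|>\varrho\}$, a simply connected domain. Choose $\varrho$ so large that $H\cap S_{m-1}=\emptyset$, and that on $f^{-(m-1)}(H)$ we have $|f^2|>R$ and $|f^j|>c_j$ for $n<j\le m$.

A tail in $U$ eventually stays in a component of $f^{-(m-1)}(H)$. That component lies in $U$ and is mapped onto $H$. By injectivity there is only one such component. It lies in $\{|f^2|>R\}$, so all tails in $U$ have the same end.

**Conclusion.** By Step 4, $\operatorname{end}$ defines a locally constant function on $E$. Take a tail in $E$ contained in a component $H_0$ of $\{|f|>R\}$. Since $H_0$ is simply connected and avoids $S(f)$, its preimage has infinitely many components. Each is a component of $\{|f^2|>R\}$ and contains a tail in $E$. So the function is not constant, and $E$ is disconnected. ∎

## 4. Sufficiency of $(\ast)$

Let $f\in\mathcal S$ have no finite asymptotic value. Note that $(\ast)$ implies this.

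Suppose a simply connected domain contains a point $v$ and no singular value other than possibly $v$. By the classification of coverings of a punctured disc or plane, each component of its preimage is simply connected and contains exactly one preimage of $v$. On that component, $f$ is conformally equivalent to some $u\mapsto u^d$. Applied to $\mathbb C$, this shows that $f$ has at least two singular values.

Let $\Delta=D(v,\delta)$, where $D(v,2\delta)\setminus\{v\}$ contains no singular value. Let $V$ be a component of $f^{-1}(\Delta)$, and let $V'\supset V$ be the component of $f^{-1}(D(v,2\delta))$. There is a conformal map $\psi\colon\mathbb D\to V'$ with $f(\psi(u))=v+2\delta u^d$. Thus $V=\psi(\{|u|<2^{-1/d}\})$ is bounded. If $0\notin V'$, Koebe's quarter theorem gives
$$|\psi'(u)/\psi(u)|\le4/(1-|u|^2). \tag{4.1}$$
At most one $V'$ contains $0$. So if the degrees $d$ over $\Delta$ are bounded, there is $C_\Delta$ such that
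$$\sup_V|z|\le C_\Delta(1+\inf_V|z|)\quad\text{for all }V. \tag{4.2}$$

### Cutting along tails

In the rest of this section and in Section 5, assume that at most one singular value lies outside $E$ and that $(\ast)$ holds. By (4.2), bounded criticality implies $(\ast)$.

Choose tails $\tau_1,\dots,\tau_p$ starting at the singular values in $E$; here $p\ge1$. Put
$$\Gamma=\bigcup_{n\ge0}\bigcup_{i=1}^p f^n(\tau_i).$$
This is a locally finite union of tails. It is closed, and $f(\Gamma)\subset\Gamma\subset E$.

Form $\Gamma_0\subset\Gamma$ by adding $\tau_1,\dots,\tau_p$ in turn, stopping each tail if and when it first meets the set already built. Then $\Gamma_0\cup\{\infty\}$ is a finite tree, so $\Omega=\mathbb C\setminus\Gamma_0$ is a simply connected domain. Let $v_*$ be the singular value in $\Omega$ if there is one, and any point of $\Omega$ otherwise.

**Lemma 4.1.** *There are $C_0\ge1$ and an increasing function $\Psi$ such that any two points $z,z'$ in the same component of $f^{-1}(\Omega)$ satisfy*
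$$|z'|\le\lambda(z')\,\Psi\big(\lambda(z)|z|\big),\qquad\text{where }\ \lambda(z)=C_0\big(\log\max(|f(z)|,e)\big)^{4\pi}.$$
*One can take $\Psi$ to be an iterate of $\exp$. If $f$ has bounded criticality, one can take $\Psi$ to be affine.*

*Proof.* Take $\xi,C$ from Lemma 2.1 for $\tau_1$, with $e^\xi>|v_*|$. Let $\varphi\colon\mathbb D\to\Omega$ be conformal with $\varphi(0)=v_*$. By Carathéodory's theorem it extends continuously to $\overline{\mathbb D}\to\hat{\mathbb C}$.

The union of the curves $\varphi([0,u])$, over all $u\in\overline{\mathbb D}$ with $|\varphi(u)|\le e^\xi$, is a compact subset of $\mathbb C$. Cover it by finitely many discs, each of which either is $D(v,\varepsilon)$ with $v\in S(f)$ or has no singular value in its double. By uniform continuity, there is $L$ such that each of these curves splits into $L$ arcs, each contained in one disc.

By $(\ast)$ and (4.2), there is an increasing $\Phi$ with $\sup_V|z|\le\Phi(\inf_V|z|)$ for all preimage components $V$ of these discs. We can take $\Phi$ to be an iterate of $\exp$, or affine in the case of bounded criticality.

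Let $\tilde\Omega$ be a component of $f^{-1}(\Omega)$, and let $c$ be its unique preimage of $v_*$. Lifting the curves above joins each point of $\tilde\Omega\cap\{|f|\le e^\xi\}$ to $c$ by $L$ arcs, each in one component $V$. So any two such points satisfy $|z'|\le\Psi(|z|)$ with $\Psi=\Phi^{2L}$.

If $z\in\tilde\Omega$ and $|f(z)|>e^\xi$, follow a path in $\tilde\Omega$ from $z$ to $c$ up to its first point $z^*$ with $|f(z^*)|=e^\xi$. Lift this part to a logarithmic tract. Its image under $F$ avoids $\exp^{-1}(\tau_1)$, so it is $C$-flat. By (2.3),
$$\big|\log|z|-\log|z^*|\big|\le4\pi(\log\log|f(z)|+C).$$
The lemma follows with $C_0=e^{4\pi C}$. ∎

### Proof that $E$ is a spider's web

Since $f$ has finite order, there is $N$ such that $\Psi(\lambda(z)|z|)\le\exp^N(|z|)$ for large $|z|$.

Let $r$ be large and $s\ge\exp^{N+1}(r)$. Consider a path from a point $z$ with $|z|=r$ to a point $z'$ with $|z'|=s$, whose image under $f$ avoids $\Gamma$. Lemma 4.1 gives $s\le\lambda(z')\log s$. Since $4\pi<13$, it follows that
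$$|f(z)|\le M(r),\qquad |f(z')|\ge\mu_{1/13}(s). \tag{4.3}$$

Given a large $r_0$, put $r_k=M^k(r_0)$ and $s_k=\mu_{1/13}^k(s_0)$. By Section 2, we can choose $s_0$ so that $s_k\ge\exp^{N+1}(r_k)$ for all $k$. Let $\mathcal A_k=\{r_k\le|z|\le s_k\}$ and
$$X=\{z\in\mathcal A_0: f^k(z)\in\mathcal A_k\cup\Gamma\text{ for all }k\ge0\}.$$
This set is compact. It lies in $E$, since each of its points either maps into $\Gamma$ or is fast escaping.

Every path $\sigma_0$ in $\mathcal A_0$ joining the two boundary circles meets $X$. Indeed, suppose $\sigma_k$ is a subpath for which $f^k(\sigma_k)$ lies in $\mathcal A_k$ and joins its boundary circles. By (4.3), either $f^{k+1}(\sigma_k)$ meets $\Gamma$, or $\sigma_k$ has a subpath $\sigma_{k+1}$ with the same property for $k+1$. If the process stops, forward invariance of $\Gamma$ gives a point of $X$. Otherwise $\bigcap_k\sigma_k$ contains one.

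So the component of $\mathbb C\setminus X$ containing $D(0,r_0)$ is bounded. Filling its holes gives a bounded simply connected domain containing $D(0,r_0)$, whose boundary is a connected subset of $E$. For large $r_0$, tails from any two given points of $E$ meet this boundary. Hence $E$ is connected, and it is a spider's web. ∎

## 5. Jordan curves: proof of Theorem C(b)

We use the following classical facts; see [N, Chapters V and VIII] and [W, Chapter VI].

- A continuum cannot fail to be locally connected at exactly one point.
- A locally connected continuum is path-connected and uniformly locally path-connected.
- If $Z\subset\hat{\mathbb C}$ is a locally connected continuum, then the boundary of each complementary component is a locally connected continuum. Only finitely many of these components exceed any given positive spherical diameter.
- If such a $Z$ separates two points, it contains a Jordan curve separating them.

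**Lemma 5.1.** *Let $Z\subset\hat{\mathbb C}$ be a locally connected continuum, and let $\gamma$ be a path with endpoints in $Z$. There is a path $\gamma'$ in $Z$ such that $\gamma'(t)=\gamma(t)$ when $\gamma(t)\in Z$, and $\gamma'(t)\in\partial Q$ when $\gamma(t)$ lies in a component $Q$ of $\hat{\mathbb C}\setminus Z$.*

*Proof.* Replace each excursion into a component $Q$ by a path in $\partial Q$ with the same endpoints, whose diameter is at most twice the infimum of the possible diameters. By the facts above and uniform continuity of $\gamma$, only finitely many replacements exceed any given positive diameter. So the result is continuous. ∎

Assume that $f$ has bounded criticality. Take $\xi,C$ from Lemma 2.1 for $\tau_1$, and put $\kappa=8\pi(\log2+C)$. Let $x_0\ge2\xi+4\kappa$ be large. Define
$$x_{k+1}=e^{x_k/60},\qquad g_k=f^k\circ\exp,\qquad B_k=\Gamma\cup\{|w|\ge e^{x_k}\},\qquad Z_k=g_k^{-1}(B_k)\cup\{\infty\}.$$

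**Each $Z_k$ is a locally connected continuum.** The set $B_k$ is the union of $\{|w|\ge e^{x_k}\}$ and finitely many tails. So it is closed, connected and locally path-connected.

If $Z_k$ were disconnected, then $g_k^{-1}(B_k)$ would have a nonempty compact relatively open subset. Since $g_k$ is open, its image would be compact and relatively open in $B_k$, which is impossible. Also, $g_k$ is a power map in local coordinates, so $Z_k$ is locally connected at every finite point, and hence also at $\infty$.

**A size estimate.** Let $P$ be connected with $f(P)\cap B_{k+1}=\emptyset$. Since $8\pi/60<1/2$ and $x_0$ is large, Lemma 4.1 gives
$$|z'|\le\mathrm{const}\cdot x_{k+1}^{8\pi}\max(|z|,1)\le e^{x_k/2}\max(|z|,1)\qquad(z,z'\in P). \tag{5.1}$$

**The curves.** Choose $\zeta_0$ with $\operatorname{Re}\zeta_0=x_0$ and $e^{\zeta_0}\in\Gamma$. Let $\gamma_0(t)=\zeta_0+2\pi it$ for $0\le t\le1$; this is a path in $Z_0$. Its endpoints lie in every $Z_k$. Obtain $\gamma_{k+1}$ from $\gamma_k$ by applying Lemma 5.1 to $Z_{k+1}$.

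Call $t$ *free at time $k$* if $g_k(\gamma_k(t))\notin\Gamma$. Since $f(\Gamma)\subset\Gamma$, a parameter that is not free at time $k$ is never moved again and is never free again. Write $u_{j,k}=\log|g_j(\gamma_k(t))|$. If $t$ is free at time $k$, then $u_{j,j}\ge x_j$ for all $j\le k$.

**Claim.** *If $t$ is free at time $k$, then $\gamma_{k+1}(t)\neq\infty$, and*
$$|u_{k,k+1}-u_{k,k}|\le x_k/2,\qquad |u_{j,k+1}-u_{j,k}|\le\kappa2^{j-k}\quad(0\le j<k).$$
*If $k\ge1$, then also $|\gamma_{k+1}(t)-\gamma_k(t)|\le\kappa2^{-k}$.*

We argue by induction on $k$. The earlier cases give
$$u_{j,k}\ge x_j/2-\kappa\qquad(0\le j\le k). \tag{5.2}$$
We may assume that $\gamma_k(t)$ lies in a complementary component $Q$ of $Z_{k+1}$. Let $\sigma$ be any path in $Q$ starting at $\gamma_k(t)$.

By (5.1), $\log|g_k\circ\sigma|$ stays within $x_k/2$ of its initial value $u_{k,k}\ge x_k$. Moreover, $g_k\circ\sigma$ avoids $\Gamma$, because its image under $f$ does. So any continuous logarithm of $g_k\circ\sigma$ is $C$-flat, and its real part stays within a factor $2$ of the initial value. For $k=0$, this shows that $Q$ is bounded.

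For $k\ge1$, the path $g_{k-1}\circ\sigma$ lies in a tract. By (2.3), a continuous logarithm of it stays within $\kappa/2$ of its initial point. By (5.2), this logarithm lies in $\{\operatorname{Re}\ge8\pi\}$, where the inverse branches of $F$ are $\frac12$-Lipschitz. Repeating this argument, a continuous logarithm of $g_j\circ\sigma$ stays within $\kappa2^{j-k}$ of its initial point, for $j=k-1,\dots,0$. For $j=0$ we may take this logarithm to be $\sigma$ itself.

These bounds hold on all of $Q$. Since $\gamma_{k+1}(t)\in\overline Q$, the claim follows.

**The limit.** By the claim, $\gamma_k$ converges uniformly to a path $\gamma$ from $\zeta_0$ to $\zeta_0+2\pi i$, with $\operatorname{Re}\gamma\ge x_0/2-\kappa\ge x_0/4$.

If $t$ eventually stops being free, then $e^{\gamma(t)}$ is mapped into $\Gamma$ by an iterate of $f$, so it lies in $E$. Otherwise (5.2) gives $|f^j(e^{\gamma(t)})|\ge e^{x_j/4}$ for all $j$. Since $e^{x_j}=\mu_{1/60}^j(e^{x_0})$, this means $e^{\gamma(t)}\in A(f)\subset E$.

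Thus $\exp\circ\gamma$ is a closed curve in $E\cap\{|z|\ge e^{x_0/4}\}$ with winding number one about $0$. It contains a Jordan curve surrounding $D(0,e^{x_0/4})$. For large $x_0$, tails from any two given points of $E$ meet this Jordan curve. So $E$ is a path-connected Jordan spider's web. ∎

## 6. Necessity of $(\ast)$

Let $f\in\mathcal S$ have finite order, and let $E$ be a spider's web. Then $I(f)$ is a spider's web [S, Theorem 1.5]. Asymptotic values in $\mathcal S$ are logarithmic, so Sixsmith's theorem shows that $f$ has no finite asymptotic value. The description of the components $V\subset V'$ at the start of Section 4 therefore applies.

Suppose that $(\ast)$ fails over the singular value $v$. Call a compact subset of $I(f)$ a *loop* if its complement is disconnected. We prove:

> For every loop $\Lambda$ there are $n\ge0$ and a loop contained in $f^{n+1}(\Lambda)\cap\overline D(v,\varepsilon)$.

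Loops exist. Applying this statement repeatedly and intersecting nested compact sets gives an escaping point that visits $\overline D(v,\varepsilon)$ infinitely often. This contradiction will complete the proof of Theorem C(a).

Let $G$ be a bounded component of $\mathbb C\setminus\Lambda$. By Lemma 2.3, it contains a disc $D(q,2\delta)$ centred at a periodic point $q\in J(f)$. The disc $D(q,\delta)$ meets $A(f)$.

Bohr's theorem [H, Chapter 6] gives an absolute constant $c>0$ with the following property. If $g$ is holomorphic on $\mathbb D$ and $g(0)=0$, then $g(\mathbb D)$ contains a circle about $0$ of radius at least $c\max_{|z|=1/2}|g(z)|$. Apply this to $g(z)=f^n(q+2\delta z)-f^n(q)$.

Let $\Lambda_n\subset f^n(\Lambda)$ be the boundary of the unbounded component of $\mathbb C\setminus\overline{f^n(G)}$. We obtain $l$ such that, for all large $n$, the set $\Lambda_n$ lies in the annulus $\{e_{n-l}\le|z|\le e_{n+l}\}$ and separates $0$ from $\infty$.

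For every $N$, infinitely many components $V$ of $f^{-1}(D(v,\varepsilon))$ violate the inequality in $(\ast)$, since each component is bounded. Taking $N$ large, we find one with $0\notin V'$ such that
$$\inf_V|z|<e_{n-l-1},\qquad\sup_V|z|>e_{n+l+1} \tag{6.1}$$
for two large values of $n$ whose annuli are disjoint. For one of these values, $\Lambda_n$ avoids $\psi(0)$, the unique preimage of $v$ in $V'$. Fix this $n$. Then
$$\Lambda'=f(\Lambda_n\cap\overline V)$$
is a compact subset of $f^{n+1}(\Lambda)\cap\overline D(v,\varepsilon)$ that avoids $v$.

Suppose $\Lambda'$ is not a loop. Then a path $\sigma\subset\overline D(v,\varepsilon)\setminus\Lambda'$ joins $v$ to the boundary circle. The set $\Sigma=f^{-1}(\sigma)\cap\overline V$ is connected, being the preimage under a power map of a path from the branch value. It avoids $\Lambda_n$.

For each point $\psi(u)\in V$, the set $\Sigma$ contains a point $\psi(ue^{i\vartheta})$ with $|\vartheta|\le\pi/d$. By (4.1),
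$$\big|\log|\psi(ue^{i\vartheta})|-\log|\psi(u)|\big|\le\frac{4\pi}{d(1-4^{-1/d})}\le\frac{16\pi}{3}.$$
Since $n$ is large, (6.1) shows that $\Sigma$ meets both $\{|z|<e_{n-l}\}$ and $\{|z|>e_{n+l}\}$. So $\Sigma$ meets $\Lambda_n$, a contradiction. Hence $\Lambda'$ is a loop. ∎

## 7. Proof of Proposition D

Let $0=n_0<n_1<n_2<\cdots$ be even integers, put $m_j=n_j-n_{j-1}$, and let
$$\Pi=\{\operatorname{Im}w>0\}\setminus\bigcup_{j\ge1}\{x+i\pi n_j:x\le0\}.$$
The quarter circles $\chi_j=\{|w|=\pi n_j,\ 0\le\arg w\le\pi/2\}$ define a prime end of $\Pi$. Let $\theta$ map the upper half-plane conformally onto $\Pi$, with $\theta(i)=i$ and with $\infty$ corresponding to this prime end.

The left ends of the horizontal channels of $\Pi$ correspond to real points $p_1>p_2>\cdots\to-\infty$. The boundary value of $\operatorname{Im}\theta$ is $0$ on $(p_1,\infty)$ and $\pi n_j$ on $(p_{j+1},p_j)$. Since $\operatorname{Im}\theta$ is positive and bounded on bounded sets, the Poisson representation gives
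$$\operatorname{Im}\theta(z)=a\operatorname{Im}z+\sum_j m_j\arg(z-p_j),\qquad a\ge0.$$
Setting $z=i$ gives $-p_j\ge\cot(1/n_j)\ge n_j/2$ and $\sum_j m_j/|p_j|<\infty$. So $e^\theta$ extends to the entire function
$$h(z)=h(0)\,e^{az}\prod_j(1+z/|p_j|)^{m_j},\qquad h(0)>0.$$
It has order at most one and non-negative Taylor coefficients. Its critical points are the $p_j$ and the points corresponding to the tips of the slits. Its critical values are therefore $0$ and $1$.

**There is no finite asymptotic value.** Suppose $h$ has a finite limit along a curve to infinity. By reflection, we may assume that the curve lies in the closed upper half-plane. It meets $\theta^{-1}(\chi_j)$ for all large $j$, and $|h|\ge1$ there. So the limit is non-zero, and $\theta=\log h$ converges along the curve. This contradicts $|w|=\pi n_j$ on $\chi_j$.

**Condition $(\ast)$ can be made to fail.** Let $w_j=-1+i(\pi n_j+1)$ and $z_j=\theta^{-1}(w_j)$. Comparing $\Pi$ with $\Pi\cap\{\operatorname{Im}w<\pi(n_j+2)\}$ bounds the hyperbolic distance from $i$ to $w_j$ in terms of $n_1,\dots,n_j$ alone. Hence $|z_j|\le C_j$, where $C_j$ depends only on $n_1,\dots,n_j$.

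The horizontal ray to the left of $w_j$ corresponds to a curve from $z_j$ to $p_{j+1}$ on which $|h|<1/2$. Choose inductively $n_{j+1}>\max(n_j,2\exp^j(C_j))$. Then $|p_{j+1}|>\exp^j(|z_j|)$ for every $j$, so $(\ast)$ fails for $h$ with $\varepsilon=1/2$.

Finally, let $f=h+b$ with $b>0$ large. Then $M(r,f)=f(r)>r$ for all $r\ge0$, so both singular values $b$ and $b+1$ lie in $A(f)$. Condition $(\ast)$ fails for $f$ as well. By Section 6, $I(f)$ is not a spider's web. ∎
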